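\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\blacksquare$\bigskip}

\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{A PTAS for Maximum Rank Aggregation
\\ (Feedback Arc Set in Many Tournaments at Once)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We give a deterministic polynomial time algorithm that, for any fixed
$\epsilon>0$ and any number of input rankings, finds a ranking whose
largest Kendall distance to the inputs is within a factor $1+\epsilon$
of the optimum. The best ratio previously known for this problem
was~$2$. More generally, the algorithm computes an approximate Pareto
set for feedback arc set in any number of weighted tournaments.
\end{abstract}

\section{Introduction}

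An {\em ordering} (or ranking) of $n$ items is a bijection from the
items to the positions $1,\dots,n$. The {\em Kendall distance}
$K(\sigma,\tau)$ is the number of pairs of items that $\sigma$ and
$\tau$ order differently. In {\em maximum rank aggregation}, also
called the Kendall center problem, the input is a list of orderings
$\pi_1,\dots,\pi_m$, and the goal is an ordering $\sigma$ that
minimizes $\max_i K(\sigma,\pi_i)$. The problem is NP-hard already for
$m=4$~\cite{BBD} (see also~\cite{BBGH}). By the triangle inequality,
any one of the inputs is a $2$-approximation, and to our knowledge no
better ratio was known in general. Alvin and Chakraborty~\cite{AC}
single out the question of beating this ratio, ideally by a polynomial
time approximation scheme (PTAS), and give a scheme for inputs drawn
from the Mallows model. Two neighboring problems have long had
approximation schemes: minimizing the {\em sum} of the Kendall
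distances~\cite{KMS}, and minimizing the maximum {\em Hamming} distance
to a set of strings~\cite{LMW}. We answer the question for all inputs.

\begin{thm}
\label{thm:center}
For every $0<\epsilon\le 1$, maximum rank aggregation can be
approximated within a factor $1+\epsilon$ deterministically in time
$(mn)^{\poly(1/\epsilon)}$.
\end{thm}

The proof gives more. A {\em weighted tournament} assigns to every
ordered pair of distinct items a rational number $a(u,v)\ge 0$, with
$a(u,v)+a(v,u)=1$. An ordering pays $a(v,u)$ for placing $u$ before
$v$. Given weighted tournaments $a_1,\dots,a_m$ on the same items, let
$c_i(\sigma)$ be the total that $\sigma$ pays in $a_i$. If $a_i$ is an
ordinary tournament, $c_i(\sigma)$ counts backward arcs. If it is the
transitive tournament of $\pi_i$, then $c_i(\sigma)=K(\sigma,\pi_i)$.

\begin{thm}
\label{thm:main}
There is a deterministic algorithm that is given $0<\epsilon\le1$ and
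$m$ weighted tournaments of total encoding length $L$, runs in time
$L^{\poly(1/\epsilon)}$, and outputs a list of orderings with the
following property. For every ordering $\sigma^*$, the list contains an
ordering $\tau$ such that
$$c_i(\tau)\le(1+\epsilon)\,c_i(\sigma^*)\qquad\mbox{for all } i=1,\dots,m.$$
\end{thm}

Such a list is an approximate Pareto set in the sense of~\cite{PY}, but
here the number of objectives is part of the input. Taking the best
member of the list proves Theorem~\ref{thm:center}. It equally gives a
PTAS for the largest average distance over given groups of voters, for
the maximum distance after discarding a given number of outliers, and
for the sum of squared distances. The last of these is the Squared
Kemeny rule, for which a $(2+\epsilon)$-approximation is given
in~\cite{LPW}.

Our starting point is Feige's exact algorithm for feedback arc set in
tournaments~\cite{Feige}. He observed that an optimal ordering cannot
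be improved by shifting an item. From this he deduced that if the
optimum has $k$ backward arcs, then all items outside a small
computable set lie within $O(\sqrt k)$ positions of where their
indegrees predict. Karpinski and Schudy~\cite{KS} have a related bound,
which adds an item's own cost to a global $O(\sqrt k)$ term. We prove a
local form of this statement (Lemma~\ref{lem:window}). It has no global
term, and the lengths of all the windows add up to a constant times the
number of pairs in doubt. We also show that it can be applied to a
problem with many objectives, whose solutions need not be locally
optimal for any one of them.

Several other ingredients are borrowed. The greedy choice of a few
inputs in Lemma~\ref{lem:single} comes from Li, Ma and
Wang~\cite{LMW}. Cutting a reference ordering into dense intervals is
an idea of Kenyon-Mathieu and Schudy~\cite{KMS}, and we implement it
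with a shifted dissection as in~\cite{Arora}. The last step combines
exhaustive sampling~\cite{AKK}, updates driven by a violated
test~\cite{FK,TTV,HR}, and rounding by pessimistic
estimators~\cite{Raghavan}. The only outside result that the proof of
Theorem~\ref{thm:main} relies on is the following one, due to
Coppersmith, Fleischer and Rudra~\cite{CFR}: in a weighted tournament,
sorting the items by increasing weighted indegree $\sum_u a(u,v)$ costs
at most five times the minimum. (For Theorem~\ref{thm:center} even this
is not needed, since the minimum is zero and sorting attains it.)

\section{The algorithm}

Fix the ordering $\sigma^*$ that we wish to match. When we say that the
algorithm {\em guesses} an object, we mean that it tries every
possibility and puts all the resulting orderings on its list. We assume
that $1/\epsilon$ is an integer and set $\eta=\epsilon/15$. A pair on
which two orderings disagree costs them a total of~$1$ in each
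tournament, so for all $i,\sigma,\tau$,
\begin{equation}
\label{eq:metric}
|c_i(\sigma)-c_i(\tau)|\;\le\;K(\sigma,\tau)\;\le\;c_i(\sigma)+c_i(\tau).
\end{equation}

Let $D=\min_i c_i(\sigma^*)$. The algorithm guesses an index that
attains this minimum, and sorts the items by weighted indegree in that
tournament. Call the result the {\em reference ordering} $\pi$. By
\cite{CFR} and (\ref{eq:metric}), $K(\pi,\sigma^*)\le 6D$. From now on
the items are named $1,\dots,n$ so that $\pi(v)=v$. A pair $u<v$ is
{\em inverted} in $\sigma$ if $\sigma(u)>\sigma(v)$. For the pair
$e=\{u,v\}$ with $u<v$, let $b_i(e)=a_i(v,u)$ be what $\pi$ pays for
it. Then
\begin{equation}
\label{eq:cost}
c_i(\sigma)=c_i(\pi)+\sum_{e\ \mathrm{inverted\ in}\ \sigma}\big(1-2b_i(e)\big).
\end{equation}

We would like to confine every item to a short window around its
position in $\pi$. Exchange arguments do not apply to $\sigma^*$
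directly, because a move that helps some tournaments may hurt others.
So we first replace $\sigma^*$ by an ordering that is optimal for a
single tournament. We will not know this tournament, but we will know a
small set of pairs outside which it agrees with $\pi$. Let
$E_i=\{e: b_i(e)>\eta\}$. Given a set $U$ of pairs, call an ordinary
tournament a {\em $U$-tournament} if every pair $u<v$ outside $U$ is
directed from $u$ to $v$. An ordering is {\em optimal} for a tournament
if it has the fewest backward arcs.

\begin{lemma}
\label{lem:single}
There are a set $U$, which is the union of at most $6/\eta$ of the sets
$E_i$, and an ordering $\sigma$, which is optimal for some
$U$-tournament, such that $|U|\le 42D/\eta^3$ and
$c_i(\sigma)\le(1+14\eta)c_i(\sigma^*)$ for all $i$.
\end{lemma}

\begin{proof}
Let $S^*$ be the set of pairs inverted in $\sigma^*$, so that
$|S^*|\le 6D$. Call an index $i$ {\em near} if
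$c_i(\sigma^*)\le D/\eta$. For a near index,
$\sum_e b_i(e)=c_i(\pi)\le D/\eta+6D\le 7D/\eta$, and hence
$|E_i|\le 7D/\eta^2$. Start with $U=\emptyset$. As long as some near
index $i$ has $|(S^*\cap E_i)\setminus U|>\eta D$, add $E_i$ to $U$.
This happens at most $6/\eta$ times, which gives the bound on $|U|$.

Direct the pairs in $U$ as in $\sigma^*$ and all other pairs as in
$\pi$. Let $\sigma$ be optimal for this $U$-tournament, and let $S$ be
its set of inverted pairs. It has no more backward arcs than $\sigma^*$
has, that is,
\begin{equation}
\label{eq:compare}
|(S\triangle S^*)\cap U|+|S\setminus U|\;\le\;|S^*\setminus U|.
\end{equation}
If $i$ is near, then (\ref{eq:cost}) and (\ref{eq:compare}) give
\begin{align*}
c_i(\sigma)-c_i(\sigma^*)
&\le |(S\triangle S^*)\cap U|+|S\setminus U|
 -\sum_{e\in S^*\setminus U}\big(1-2b_i(e)\big)\\
&\le 2\sum_{e\in S^*\setminus U}b_i(e)
\;\le\;2(\eta D+\eta|S^*|)\;\le\;14\eta D\;\le\;14\eta\,c_i(\sigma^*).
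\end{align*}
Inequality (\ref{eq:compare}) also gives
$K(\sigma,\sigma^*)\le 2|S^*\setminus U|\le 12D$. So if $i$ is not
near, then $c_i(\sigma)-c_i(\sigma^*)\le 12D\le 12\eta\,c_i(\sigma^*)$.
\end{proof}

Now we can look for windows. A common radius of order $\sqrt{|U|}$
would not be enough. We will lose a small fraction of the total length
of the windows, and $n\sqrt{|U|}$ may be far larger than $D$. The
radius has to adapt to how much of $U$ is nearby. Let $d(v)$ be the
number of pairs in $U$ that contain $v$. Let $h(v)$ be the number of
items $u$ with $d(u)\ge1$ and $|u-v|\le 250\,d(u)$. Define the {\em
radius} of $v$ to be
$$\rho_v=2d(v)+40h(v).$$

\begin{lemma}
\label{lem:window}
If $\sigma$ is optimal for some $U$-tournament, then
$|\sigma(v)-v|\le\rho_v$ for every item $v$.
\end{lemma}

\begin{proof}
An inverted pair outside $U$ is a backward arc. Optimality therefore
has the following consequence.
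\begin{quote}
$(*)$ If a rearrangement of $\sigma$ reverses exactly the set $F$ of
pairs, then at most half of the pairs in $F$ are both inverted in
$\sigma$ and outside $U$.
\end{quote}
Call the numbers $\frac12,\frac32,\dots,n+\frac12$ {\em gaps}. For a
gap $p$ let $A_p=\{u:u<p<\sigma(u)\}$ and $B_p=\{u:\sigma(u)<p<u\}$.
These two sets have the same size, which we denote by $\phi(p)$.

We first show that for every item $u$,
\begin{equation}
\label{eq:flux}
|\sigma(u)-u|\le 2d(u)+2\max\{\phi(u-\tfrac12),\phi(u+\tfrac12)\}.
\end{equation}
By symmetry we may assume that $\sigma(u)=u+r$ with $r>0$. Shift $u$
back to position $u$. It passes the $r$ items in positions
$u,\dots,u+r-1$. Those of them that are smaller than $u$ belong to
$A_{u-1/2}$. Each of the others forms an inverted pair with $u$, and at
most $d(u)$ of these pairs are in $U$. By $(*)$ we have
$r-\phi(u-\frac12)-d(u)\le r/2$, which proves (\ref{eq:flux}).

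It remains to show that $\phi(p)\le 20h(v)$ for $p=v\pm\frac12$. Choose
a gap $q$ that maximizes $\phi(q)-|q-p|/8$, and put $t=\phi(q)$. Then
$$t\ge\phi(p),\qquad |q-p|\le 8t,\qquad
\phi(q')\le t+|q'-q|/8\ \mbox{ for every gap } q'.$$
We may assume that $t\ge1$. Consider $u\in A_q\cup B_q$. Both gaps next
to $u$ are within distance $|u-q|+\frac12\le 2|u-q|$ of $q$. Since $q$
lies between $u$ and $\sigma(u)$, inequality (\ref{eq:flux}) gives
$$|u-q|+|\sigma(u)-q|\le 2d(u)+2t+|u-q|/2.$$
Consequently
\begin{equation}
\label{eq:two}
|u-q|\le 4d(u)+4t\qquad\mbox{and}\qquad|\sigma(u)-q|\le 2d(u)+2t.
\end{equation}
Call $u\in A_q\cup B_q$ {\em busy} if $d(u)\ge t/20$. A busy item has
$d(u)\ge1$ and $|u-v|\le 4d(u)+12t+\frac12\le 250\,d(u)$, so it is
counted in $h(v)$. Hence it suffices to show that there are at least
$t/20$ busy items.

Suppose that there are fewer. Let $Q$ be the set of items whose
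positions in $\sigma$ are within distance $3t$ of $q$. These positions
are consecutive and $|Q|\le 6t$. By (\ref{eq:two}), $Q$ contains every
item of $A_q\cup B_q$ that is not busy. Rearrange $Q$ so that its items
smaller than $q$ precede its items larger than $q$, keeping the order
within each of the two groups. The set $F$ of reversed pairs consists
of the pairs $u<q<u'$ in $Q$ with $\sigma(u')<\sigma(u)$, and all of
them are inverted. It includes every pair formed by an item of
$A_q\cap Q$ and an item of $B_q\cap Q$, so $|F|\ge(0.95t)^2>0.9t^2$.

Every pair in $F$ has a member in $A_q\cup B_q$: if $u\notin A_q$ then
$\sigma(u')<\sigma(u)<q$, and so $u'\in B_q$. A busy member lies in at
most $6t$ pairs of $F$. Each of the at most $2t$ other members lies in
fewer than $t/20$ pairs of $U$. Hence
$$|F\cap U|\le \frac{t}{20}\cdot 6t+2t\cdot\frac{t}{20}=0.4t^2<|F|/2,$$
contrary to $(*)$.
\end{proof}

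\begin{proposition}
\label{pro:total}
The sum $M=\sum_v\rho_v$ is at most $50000\,|U|$.
\end{proposition}

\begin{proof}
An item $u$ with $d(u)\ge1$ is counted in $h(v)$ for at most
$501\,d(u)$ items $v$, and $\sum_u d(u)=2|U|$. Thus
$M\le(2+40\cdot501)\cdot2|U|$.
\end{proof}

It is therefore enough to match any ordering that respects the windows,
up to an additive error that is a small multiple of $M$. Dynamic
programming does not achieve this, because a table cannot keep track of
$m$ costs. We pass instead to the following kind of problem.

A {\em block system} has at most $n$ variables, partitioned into {\em
blocks}. Each variable $v$ has a weight $w_v>0$ and a nonempty set of
at most $s$ labels, where $s\ge2$. An {\em assignment} $x$ gives each
variable $v$ one of its labels $x_v$. There are $m$ objectives, given
by tables of rational numbers, of the form
$$G_i(x)=\sum_v f_{i,v}(x_v)+\sum_{\mathrm{blocks}\ P}\ \sum_{\{u,v\}\subseteq P} f_{i,u,v}(x_u,x_v).$$
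We require that $|f_{i,u,v}|\le1$, and that $|f_{i,v}|+|P|-1\le w_v$
whenever $v$ lies in the block $P$. By convention
$f_{i,v,u}(b,a)=f_{i,u,v}(a,b)$ and $f_{i,v,v}=0$. We write
$W=\sum_v w_v$, and call the system {\em linear} if every block has a
single variable.

With $\theta=10^{-9}\eta^4$, the algorithm is as follows.

\begin{enumerate}

\item Guess the reference ordering $\pi$ and the set $U$ of
Lemma~\ref{lem:single}.

\item Compute the radii. If all of them are zero, output $\pi$ and skip
the remaining steps.

\item Construct a block system whose assignments $x$ encode orderings
$\sigma_x$, and whose objectives track the costs of these orderings.

\item Compute a list of assignments that matches every assignment up to
$\theta^5W$ in all objectives, and output $\sigma_x$ for each $x$ on
this list.

\end{enumerate}

Step~(1) has at most $m(m+1)^{6/\eta}$ outcomes, and Step~(2) takes
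polynomial time. The next proposition carries out Step~(3). Its point
is that items interact substantially only inside intervals that are
crowded with windows, and such intervals can pay for all their pairs.

\begin{proposition}
\label{pro:system}
If $M>0$, then in time polynomial in $L$ and $1/\theta$ one can
construct a block system with $s\le 2/\theta+1$ and $W\le 2M/\theta^4$,
and a rule that turns an assignment $x$ into an ordering $\sigma_x$,
such that:
\begin{enumerate}
\item[(a)] For every ordering $\sigma$ with $|\sigma(v)-v|\le\rho_v$
for all $v$, there is an assignment $x$ with
$K(\sigma,\sigma_x)\le4\theta M$.
\item[(b)] For all $x$ and $i$,
$\ |c_i(\sigma_x)-c_i(\pi)-G_i(x)|\le24\theta M$.
\end{enumerate}
\end{proposition}

\begin{proof}
The variables are the items of positive radius. The labels of $v$ are
the integers in $[v-\rho_v,v+\rho_v]$ that differ from $v$ by a
multiple of $\lceil\theta\rho_v\rceil$. There are at most $2/\theta+1$
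of them. For an item of radius zero we put $x_v=v$. The ordering
$\sigma_x$ sorts the items by $x_v$ and breaks ties by name. So a pair
$u<v$ is inverted in $\sigma_x$ exactly when $x_u>x_v$. In each pair,
call the item of larger radius {\em wide} and the other one {\em
narrow}, again breaking ties by name.

For (a), round each $\sigma(v)$ towards $v$ to a label $x_v$. This
changes it by at most $\theta\rho_v$. If $\sigma$ and $\sigma_x$
disagree on a pair with narrow item $u$ and wide item $v$, then
$|\sigma(u)-\sigma(v)|\le2\theta\rho_v$. For a given $v$ there are at
most $4\theta\rho_v$ such items $u$, and (a) follows.

Next we define the blocks. For a variable $v$, let $\ell_v$ be the
least power of two that is at least $\rho_v/\theta$, and let
$\ell=\max_v\ell_v$. Given a shift $z\in\{0,\dots,\ell-1\}$, a {\em
cell} is an interval of integers $(z+j2^r,\,z+(j+1)2^r]$, where $j$ is
an integer and $1\le2^r\le\ell$. Two cells are disjoint or nested. Let
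$I_v$ be the cell of length $\ell_v$ that contains $v$. Say that $v$ is
{\em cut} if $I_v$ does not contain all of $[v-2\rho_v,v+2\rho_v]$.
For a uniformly random shift this has probability at most
$4\rho_v/\ell_v\le4\theta$. By trying all shifts we find one for which
the radii of the cut variables add up to at most $4\theta M$.

Call a cell $I$ {\em crowded} if it contains at least $\theta^2|I|$
items of radius at least $\theta^2|I|$. The variables in each maximal
crowded cell form a block. Every variable belongs to a block, because
its cell of length one is crowded. The radii in a crowded cell $I$ add
up to at least $\theta^4|I|^2$, and so $\sum_P|P|^2\le M/\theta^4$.

By (\ref{eq:cost}), $c_i(\sigma_x)-c_i(\pi)$ is a sum with one term for
each pair. The term depends only on the two values $x_u,x_v$, and its
absolute value is at most~$1$. We obtain $G_i$ from this sum as
follows. If the two items lie in a common block, their term is kept as
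$f_{i,u,v}$. Otherwise, let $u$ be the narrow item and $v$ the wide
one. We substitute $u$ for $x_u$, and add the resulting function of
$x_v$ to $f_{i,v}$. This function vanishes unless $u$ lies strictly
between $v$ and $x_v$. (In particular it vanishes identically if
$\rho_v=0$.) Hence $|f_{i,v}|\le\rho_v$, and we may take
$w_v=\rho_v+|P|-1$ for $v\in P$. This gives
$W\le M+M/\theta^4\le2M/\theta^4$.

For (b), fix $x$ and count the pairs whose term is changed by the
substitution. In such a pair, $x_u\ne u$ and $x_v$ lies in the closed
interval between $u$ and $x_u$. Therefore
\begin{equation}
\label{eq:changed}
\rho_u\ge1,\qquad |u-x_v|\le\rho_u,\qquad |u-v|\le2\rho_v.
\end{equation}
We count these pairs according to their wide item $v$. If $v$ is cut
there are at most $4\rho_v$ of them, for a total of at most
$16\theta M$ over all cut variables. Suppose that $v$ is not cut, so
that every $u$ satisfying (\ref{eq:changed}) is a variable in $I_v$. If
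$I_v$ is crowded, then $u$ and $v$ share a block and no substitution
was made. If it is not, put $t=\theta^2\ell_v\le2\theta\rho_v$. Fewer
than $t$ items of $I_v$ have radius at least $t$. Items of radius less
than $t$ can satisfy (\ref{eq:changed}) only if $t>1$, and then at most
$2t+1\le3t$ of them do. So $v$ accounts for at most
$4t\le8\theta\rho_v$ pairs. In all, at most $24\theta M$ terms change,
each by at most~$1$.
\end{proof}

We turn to Step~(4), which concerns an arbitrary block system. A {\em
fractional assignment} $y$ gives each variable $v$ a probability
distribution $(y_{v,a})_a$ on its labels. We identify an assignment
with the corresponding $0/1$ vector. Let $G_i(y)$ be the expectation of
$G_i$ when the labels are drawn independently from $y$. This is a
polynomial of degree at most two, and for $v\in P$ its partial
derivative with respect to $y_{v,a}$ is
\begin{equation}
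\label{eq:gradient}
g^i_{v,a}(y)=f_{i,v}(a)+\sum_{u\in P}\sum_b y_{u,b}\,f_{i,u,v}(b,a)\;\in\;[-w_v,w_v].
\end{equation}

We cannot afford to guess even one label per block, as there may be
many blocks. What we can do is narrow each block down to a few
possibilities. A {\em menu} lists, for each block, some fractional
assignments to the variables of that block, called its {\em entries}. A
{\em selection} from the menu takes one entry for each block, and so
forms a fractional assignment to all variables.

\begin{lemma}
\label{lem:menu}
Let $0<\alpha\le1$, $\ T=\lceil16\alpha^{-2}\ln s\rceil$ and
$k=\lceil16s/\alpha^2\rceil$. One can construct at most $(mn^k+1)^T$
menus, each with at most $s^{kT}$ entries per block, with the following
property. For every assignment $x^*$, one of the menus has a selection
$y$ with $G_i(y)\le G_i(x^*)+\alpha W$ for all $i$. For a linear
system, $(m+1)^T$ menus with one entry per block suffice.
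\end{lemma}

\begin{proof}
We first describe a process that knows $x^*$, and then see how little
of $x^*$ it uses. Start with every $y_v$ uniform. As long as some $i$
has $G_i(y)>G_i(x^*)+\alpha W$, perform the following round.

Let $g=g^i((y+x^*)/2)$. As $G_i$ has degree at most two,
$$\langle g,y-x^*\rangle=G_i(y)-G_i(x^*)>\alpha W.$$
By (\ref{eq:gradient}), the only part of $g_{v,a}$ that depends on
$x^*$ is $\frac12\sum_{u\in P}f_{i,u,v}(x^*_u,a)$. We estimate it by
sampling. Draw $\xi_1,\dots,\xi_k$ independently and uniformly from
$(0,1]$, and use the same numbers for all blocks. In the block $P$, let
$u_j$ be its $\lceil\xi_j|P|\rceil$-th variable, and use the estimate
$\frac{|P|}{2k}\sum_{j}f_{i,u_j,v}(x^*_{u_j},a)$. This estimate is
unbiased. It is exact if $|P|=1$, and otherwise its variance is at most
$|P|^2/(4k)\le w_v^2/k$. Let $\hat g_{v,a}$ be the resulting estimate
of $g_{v,a}$, truncated to $[-w_v,w_v]$. Truncation does not increase
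the error, so
$$\mathbb{E}\max_a|\hat g_{v,a}-g_{v,a}|\le w_v\sqrt{s/k}\le\alpha w_v/4.$$
Fix a sample for which
$\sum_v\max_a|\hat g_{v,a}-g_{v,a}|\le\alpha W/4$. Since
$\|y_v-x^*_v\|_1\le2$ when both are viewed as distributions, we get
$\langle\hat g,y-x^*\rangle\ge\alpha W/2$. With $\beta=\alpha/4$,
multiply each $y_{v,a}$ by $1-\beta\hat g_{v,a}/w_v$ and renormalize
$y_v$. This ends the round.

The potential $\sum_v w_v\ln(1/y_{v,x^*_v})$ is nonnegative, and
initially it is at most $W\ln s$. For $|z|\le\frac12$ we have
$-z-z^2\le\ln(1-z)\le-z$. Apply the lower bound to the multiplier of
the label $x^*_v$ and the upper bound to the normalizing constant. It
follows that a round decreases the potential by at least
$$\beta\langle\hat g,y-x^*\rangle-\beta^2W\ge\alpha^2W/16.$$
So the process stops after at most $T$ rounds, and then $y$ satisfies
the required inequalities.

The points $j/|P|$, over all blocks $P$ and $1\le j\le|P|$, divide
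$(0,1]$ into at most $n$ intervals, and the sample depends only on
which intervals contain $\xi_1,\dots,\xi_k$. Hence there are at most
$(mn^k+1)^T$ possibilities for the sequence of indices and samples used
in the rounds. Once this sequence is fixed, the final value of $y$ on a
block depends only on the labels that $x^*$ gives to the at most $kT$
variables sampled from that block. We make one menu for each sequence,
and obtain its entries for a block by running the updates with every
possible choice of these labels. In a linear system $g$ does not depend
on $x^*$. No samples are needed, and the sequence of indices determines
$y$.
\end{proof}

A fractional assignment can be rounded for all objectives at once,
provided that no single variable matters too much. Let
$N=\lceil16\alpha^{-2}\ln(2m)\rceil$, and call a variable {\em heavy}
if $w_v>W/N$. There are fewer than $N$ heavy variables.

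\begin{lemma}
\label{lem:round}
Given a fractional assignment $y$ that is integral on the heavy
variables, one can find in polynomial time an assignment $x$ with
$G_i(x)\le G_i(y)+\alpha W$ for all $i$.
\end{lemma}

\begin{proof}
Fix the labels of the other variables one at a time. Let $\Delta_{i,v}$
be the change in $G_i$ when $v$ is fixed. By (\ref{eq:gradient}),
$|\Delta_{i,v}|\le2w_v\le2W/N$. If the label is drawn from $y_v$, then
$\Delta_{i,v}$ has mean zero, whatever the earlier choices were. Put
$\lambda=\alpha N/(8W)$, so that $|\lambda\Delta_{i,v}|\le\frac14$, and
consider
$$\Psi=\sum_i\prod_{v\ \mathrm{fixed\ so\ far}}(1+\lambda\Delta_{i,v}).$$
Initially $\Psi=m$. A random label leaves $\Psi$ unchanged in
expectation, so at each step we can pick a label that does not increase
it. At the end every one of the $m$ products is at most $m$. Using
$\ln(1+z)\ge z-z^2$ and $\sum_v\Delta_{i,v}^2\le4W^2/N$, we obtain
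$$G_i(x)-G_i(y)=\sum_v\Delta_{i,v}\le\frac{\ln m}{\lambda}+\frac{4\lambda W^2}{N}\le\alpha W.$$
\end{proof}

Choosing an entry for every block of a menu is itself a linear system.
So we can finish by using the last two lemmas twice.

\begin{proposition}
\label{pro:list}
Given a block system of encoding length $L'$ and $0<\gamma\le1$, one
can compute in time $(nL')^{\poly(s/\gamma)}$ a list of assignments
such that for every assignment $x^*$, some $x$ on the list has
$G_i(x)\le G_i(x^*)+\gamma W$ for all $i$.
\end{proposition}

\begin{proof}
Let $\alpha=\gamma/4$. Guess the labels that $x^*$ gives to the heavy
variables, and delete all their other labels. There are at most
$s^N=(2m)^{O(\alpha^{-2}\ln s)}$ guesses. From now on every fractional
assignment is integral on the heavy variables.

Suppose first that the system is linear. Lemma~\ref{lem:menu} produces
$(m+1)^T$ fractional assignments, and we round each of them by
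Lemma~\ref{lem:round}. Over all guesses this gives a list of
$(2m)^{O(\alpha^{-2}\ln s)}$ assignments, and the error is at most
$2\alpha W$.

For a general system, go over the menus of Lemma~\ref{lem:menu}. For
each menu form a linear system as follows. Its variables are the
blocks, the labels of a block $P$ are its entries, and the weight of
$P$ is $\sum_{v\in P}w_v$. In objective $i$, the value of an entry is
the expected sum of the terms of $G_i$ that belong to $P$. Its absolute
value is at most the weight of $P$, as required. The total weight is
again $W$, the assignments of the new system are the selections $y$,
and its objectives are the values $G_i(y)$. Apply the linear case to
this system (including the guess for its own heavy variables), with
$s^{kT}$ in place of $s$. We get $(2m)^{O(\alpha^{-2}kT\ln s)}$
selections, and we round each of them in the original system by
Lemma~\ref{lem:round}.

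For the right guess and the right menu, some selection is within
$\alpha W$ of $x^*$ from above in every objective. The linear case
loses another $2\alpha W$, and the final rounding loses $\alpha W$. The
total is $\gamma W$.

All the exponents above are polynomial in $s/\gamma$. The numbers
involved are rational. There are $\poly(s/\gamma)$ rounds of updates,
and each multiplies their length by at most a polynomial in $n$ and the
number of labels. So the arithmetic also fits within the time bound.
\end{proof}

It remains to add up the errors. Consider the right guess in Step~(1),
and let $\sigma$ be the ordering of Lemma~\ref{lem:single}. By
Lemma~\ref{lem:window} it respects the windows. If $M=0$, then
$\sigma=\pi$ is on the list. Otherwise let $x^*$ be the assignment that
Proposition~\ref{pro:system}(a) provides for $\sigma$. We use
Proposition~\ref{pro:list} with $\gamma=\theta^5$. It lists an
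assignment $x$ with $G_i(x)\le G_i(x^*)+2\theta M$ for all $i$. By
Proposition~\ref{pro:system} and (\ref{eq:metric}),
$$c_i(\sigma_x)\le c_i(\sigma_{x^*})+50\theta M\le c_i(\sigma)+54\theta M.$$
Proposition~\ref{pro:total} and the bound on $|U|$ give
$$54\theta M\le54\cdot10^{-9}\eta^4\cdot50000\cdot42D/\eta^3\le\eta D\le\eta\,c_i(\sigma^*).$$
Hence
$c_i(\sigma_x)\le(1+15\eta)c_i(\sigma^*)=(1+\epsilon)c_i(\sigma^*)$ for
all $i$. The list does not depend on $\sigma^*$. Both $s$ and
$1/\gamma$ are polynomial in $1/\epsilon$, so the running time is
$L^{\poly(1/\epsilon)}$. The proof of Theorem~\ref{thm:main}, and with
it of Theorem~\ref{thm:center}, is complete.

\section{Conclusions}

Must the degree of the polynomial grow as $\epsilon$ shrinks? For the
sum of the distances it need not~\cite{KMS}, but for the maximum it
most likely must. Encode a binary string of length $r$ by the ordering
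of $1,\dots,2r$ that swaps $2j-1$ and $2j$ exactly when bit $j$ is~$1$.
Kendall distances between such orderings equal Hamming distances.
Conversely, reading these $r$ pairs off an arbitrary ordering gives a
string that is no farther from any input. A running time of
$f(\epsilon)(mn)^{O(1)}$ in Theorem~\ref{thm:center} would therefore
carry over to the closest string problem on binary strings, and this
would imply $\mathrm{FPT}=\mathrm{W}[1]$~\cite{CLPPS}.

How fast the degree must grow is another matter. The polynomial in
$1/\epsilon$ that our proof yields is very large, and the algorithm is
not meant to be practical. It would be interesting to know whether the
exponent can be brought close to the one known for closest string. One
may also ask for which other distances between rankings the center can
be approximated this well. Our argument uses the fact that the cost is
a sum over pairs, and it says nothing about the Ulam distance.

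\begin{thebibliography}{99}

\bibitem{AC} Y.~H.~Y. Alvin and D. Chakraborty. Approximate maximum
rank aggregation: beyond the worst-case. {\em FSTTCS}, 2023.

\bibitem{Arora} S. Arora. Polynomial time approximation schemes for
Euclidean traveling salesman and other geometric problems. {\em J.
ACM} 45, 1998.

\bibitem{AKK} S. Arora, D. Karger and M. Karpinski. Polynomial time
approximation schemes for dense instances of NP-hard problems. {\em J.
Comput. Syst. Sci.} 58, 1999.

\bibitem{BBGH} C. Bachmaier, F.~J. Brandenburg, A. Glei{\ss}ner and A.
Hofmeier. On the hardness of maximum rank aggregation problems. {\em J.
Discrete Algorithms} 31, 2015.

\bibitem{BBD} T. Biedl, F.~J. Brandenburg and X. Deng. On the
complexity of crossings in permutations. {\em Discrete Math.} 309,
2009.

\bibitem{CFR} D. Coppersmith, L. Fleischer and A. Rudra. Ordering by
weighted number of wins gives a good ranking for weighted tournaments.
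{\em ACM Trans. Algorithms} 6, 2010.

\bibitem{CLPPS} M. Cygan, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk and
S. Saurabh. Lower bounds for approximation schemes for Closest String.
{\em SWAT}, 2016.

\bibitem{Feige} U. Feige. Faster FAST (Feedback Arc Set in
Tournaments). arXiv:0911.5094, 2009.

\bibitem{FK} A. Frieze and R. Kannan. Quick approximation to matrices
and applications. {\em Combinatorica} 19, 1999.

\bibitem{HR} M. Hardt and G.~N. Rothblum. A multiplicative weights
mechanism for privacy-preserving data analysis. {\em FOCS}, 2010.

\bibitem{KS} M. Karpinski and W. Schudy. Faster algorithms for feedback
arc set tournament, Kemeny rank aggregation and betweenness tournament.
{\em ISAAC}, 2010.

\bibitem{KMS} C. Kenyon-Mathieu and W. Schudy. How to rank with few
errors. {\em STOC}, 2007.

\bibitem{LPW} P. Lederer, D. Peters and T. W\k{a}s. The Squared Kemeny
rule for averaging rankings. {\em EC}, 2024.

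\bibitem{LMW} M. Li, B. Ma and L. Wang. On the closest string and
substring problems. {\em J. ACM} 49, 2002.

\bibitem{PY} C.~H. Papadimitriou and M. Yannakakis. On the
approximability of trade-offs and optimal access of web sources. {\em
FOCS}, 2000.

\bibitem{Raghavan} P. Raghavan. Probabilistic construction of
deterministic algorithms: approximating packing integer programs. {\em
J. Comput. Syst. Sci.} 37, 1988.

\bibitem{TTV} L. Trevisan, M. Tulsiani and S. Vadhan. Regularity,
boosting, and efficiently simulating every high-entropy distribution.
{\em CCC}, 2009.

\end{thebibliography}

\end{document}
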